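\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,enumerate,hyperref}
\def\reals{\mathbb{R}}
\let\eps\varepsilon
\def\tO{\widetilde{O}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\dist{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Subquadratic Decision Trees with Local Tests for Collinearity Testing and Other Algebraic Degeneracy Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the order type of $n$ arbitrary points in the plane, and in particular the existence of a collinear triple, can be determined by an algebraic decision tree of depth $O(n^{5/3+\eps})$, for any $\eps>0$, in which each test involves only polylogarithmically many points. Earlier truly subquadratic trees either restrict the input or use tests on polynomially many points. For any $k\ge4$, the signs of a fixed polynomial on all $k$-tuples of $n$ points in $\reals^d$ can be determined with $O(n^{k/2+\eps})$ such tests, whatever the dimension and the polynomial. Our tests have unbounded degree, and the corresponding questions for constant-degree tests remain open.

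Our approach is based on rigidity rather than on Fredman's trick. Its key step is an approximate Sylvester--Gallai theorem for expanding hypergraphs, which implies that a few random points account for almost all cancellations in the tested polynomial.
\end{abstract}

\section{Introduction}

Consider a set of $n$ points in the plane. The \emph{collinearity testing} problem asks whether three of them lie on a line. More generally, one can ask for their \emph{order type}, that is, for the orientation of every triple. Both tasks take $O(n^2)$ time~\cite{EOS}. They are instances of \emph{algebraic degeneracy testing}, where we have $n$ points in $\reals^d$ and a fixed real polynomial $F$ in the coordinates of $k$ points, and want the sign of $F$ on every $k$-tuple. The following problems are also of this kind.
\begin{enumerate}[(i)]
\item \emph{Affine degeneracy testing.} Decide whether $d+1$ of the points lie on a hyperplane. The classical bound is $O(n^d)$~\cite{EOS}.
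\item \emph{$k$-POL.} Decide whether a fixed polynomial vanishes on some $k$ of $n$ given numbers~\cite{BCILOS,CS}.
\item \emph{Within-triangle intersection-counting.} Given two sets of $n$ segments and a set of $n$ triangles, count the bichromatic intersection points in each triangle~\cite{ABCEIS}.
\end{enumerate}

Collinearity testing is \textsc{3Sum}-hard~\cite{GO}, but it has not followed the progress on \textsc{3Sum}, which now has decision trees of near-linear depth~\cite{KLM} and a truly subquadratic algorithm~\cite{AV}. Subquadratic trees with constant-degree tests are known when the points lie on a few algebraic curves~\cite{BCILOS}, and when two of three color classes do~\cite{AES}. Aronov, de Berg, Cardinal, Ezra, Iacono, and Sharir~\cite{ABCEIS} obtained depth $O(n^{60/31+\eps})$ for problem~(iii), provided that the segments in each set are pairwise disjoint. In all these cases the restriction supplies a product structure to which Fredman's trick applies. There is also a subquadratic algorithm for small integer coordinates~\cite{DPS}.

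We study the unrestricted problem. An algebraic decision tree accesses its input only by testing signs of polynomials, and its cost is its depth. We call it \emph{$r$-local} if each test involves the coordinates of at most $r$ input points. Erickson and Seidel~\cite{ES} showed that collinearity testing needs $\Omega(n^2)$ orientation tests, which are $3$-local. At the other extreme, a theorem of Grigoriev~\cite{Gri} gives depth $O(n\log n)$ with tests of unbounded degree on all the points. Applying it in the cells of a cutting gives $r$-local trees of depth about $n^2/r$. Thus, even with unbounded degree, the known methods save a polynomial factor only when each test reads polynomially many points.

We show that $r=(\log n)^{O(1)}$ suffices. For any $\eps>0$ we construct deterministic $(\log n)^{O(1)}$-local trees of the following depths.
\begin{center}
\begin{tabular}{ll}
planar order types, collinearity testing & $O(n^{5/3+\eps})$\\
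problem (iii), without disjointness & $O(n^{5/3+\eps})$\\
affine degeneracy testing, $d\ge3$ & $O(n^{(d+1)/2+\eps})$\\
any $F$ and $d$, with $k=2$ & $O(n^{3/2+\eps})$\\
any $F$ and $d$, with $k=3$ & $O(n^{9/5+\eps})$\\
any $F$ and $d$, with $k\ge4$ & $O(n^{k/2+\eps})$
\end{tabular}
\end{center}
No general position is assumed. The exponent $k/2$ is the one that Gr{\o}nlund and Pettie~\cite{GP} obtained for linear $F$. For nonlinear $F$ with $d=1$, the bounds of Cardinal and Sharir~\cite{CS} have exponent $21/8$ for $k=4$, and $k-2+O(1/k)$ in general.

Our model is more permissive than that of~\cite{ABCEIS,AES,BCILOS,CS}, whose tests have constant degree and involve $O(1)$ points. We do not improve their bounds in their model, and we do not obtain a real-RAM algorithm.

\paragraph{Pinning a few points.}
The difficult tuples are those on which $F$ nearly cancels. Differentiating $F$ on such a tuple gives an approximate linear dependence among the differentials of its points. If the tuples form an expanding hypergraph, these dependences leave only polylogarithmically many degrees of freedom. Once we \emph{pin} that many random points, the others can hardly move relative to the precision that their tuples require. Each point then has a coordinate system, drawn from a finite list determined by the pins, in which $F$ has little cancellation on most tuples. It remains to compare orders of magnitude, which is a linear problem in the logarithms.

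The closest precedents are the rank bounds for Sylvester--Gallai configurations~\cite{BDWY}, their approximate and subspace versions~\cite{ADSW,DH}, and their application to the rigidity of collinear triples~\cite{DGOS}. We need a version for sparse hypergraphs and for errors of unrelated magnitudes. We prove it with a regularized form of Forster's transform~\cite{For}. The finite lists come from a quantitative Sard-type argument, in the spirit of~\cite{YC}. The algorithm also uses the potential method of Fredman~\cite{Fre} and of Chan and Zheng~\cite{CZ}, Grigoriev's product tests~\cite{Gri}, and the sample-and-infer scheme of Kane, Lovett, and Moran~\cite{KLM,KLM2}.

Section~\ref{sec:pin} develops the pinning technique, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:app} derives the bounds in the table.

\section{Pinning a few points}\label{sec:pin}

Fix $k\ge2$, $d$, $F$, and a constant $0<\kappa<1/2$, and put $\beta:=1/2+\kappa$. We may assume that $F$ has integer coefficients, by appending its real coefficients to every point as extra coordinates. We assume that $n$ is large. Logarithms are binary, and $\tO(\cdot)$ hides powers of $\log n$.

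In this section we consider one \emph{group} of $g\le n$ points, with coordinate vector $p\in\reals^{dg}$. We write $X\lesssim Y$ for $X\le2^{\tO(g)}Y$.

\paragraph{Tame sets.}
A subset of a space of dimension $\tO(1)$ is \emph{tame} if it is a Boolean combination of sign conditions on integer polynomials whose number, degrees, and coefficient bit-sizes are at most $2^{\tO(g)}$. A partial function is tame if its graph is.

We use quantifier elimination in the following form~\cite[Theorem 14.16]{BPR}. Consider a formula with $s$ polynomials of degree at most $D$, with $\ell$ free variables and $O(1)$ quantifier blocks of sizes $k_1,k_2,\ldots$. It is equivalent to a quantifier-free formula in which the number and degrees of the polynomials are at most $(sD)^{O(\ell k_1k_2\cdots)}$. For integer coefficients, bit-sizes grow by at most the same factor. Hence tameness is preserved by $O(1)$ blocks of $\tO(1)$ quantifiers. We also get a tame set by eliminating one block of $O(g)$ variables from a formula with $\tO(1)$ free variables whose polynomials have number, degrees, and bit-sizes $n^{O(1)}$.

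We also use the \emph{two-term principle}: if a sum of at most $\Delta$ terms vanishes, and not all terms do, then two nonzero terms have the same absolute value up to a factor $\Delta$.

\paragraph{Spanners.}
Consider vectors $w_i$ with weights $\theta_i\ge0$. An independent subfamily $(w_l)$ \emph{covers} a vector $w$ of weight $\theta$ if $w=\sum_lc_lw_l$ with $|c_l|\theta_l\le\theta$ for all $l$. A \emph{spanner} (cf.~\cite{AK}) is an independent subfamily that covers the whole family.

Every finite family has a spanner. For positive weights, take a basis of the span that maximizes the volume of the vectors $w_l/\theta_l$, and apply Cramer's rule. Zero weights follow by a limit, as there are finitely many bases. If a family in $\reals^m$ consists of $s+1$ i.i.d.\ weighted vectors and some fixed ones, then, by symmetry, some spanner omits the first random vector with probability at least $1-m/(s+1)$.

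\subsection{A rank bound for expanding hypergraphs}

A \emph{node} carries a sequence of at most $k$ points of the group, and different nodes may carry the same sequence. A \emph{piece} is a bipartite graph or a tripartite $3$-uniform hypergraph on nodes, with at most $n^k$ edges and no isolated nodes. Each part supplies a fixed set of arguments of $F$, so that every edge represents a $k$-tuple. For a subset $S$ of a part, let $\mu(S)$ be the fraction of edges that meet $S$. The piece is \emph{expanding} if, for subsets $S,S'$ of any two different parts,
\begin{equation}\label{eq:exp}
\Pr[\text{a uniformly random edge meets both $S$ and $S'$}]\le4\bigl(\mu(S)\mu(S')\bigr)^\beta .
\end{equation}
We fix an expanding piece. The set $K$ of \emph{pins} consists of $M=(\log n)^{O(1)}$ independent $\mu$-random nodes from each part.

A \emph{pattern} is a tree-like hypergraph of constant size, obtained from one edge by repeatedly attaching a new edge at an existing vertex. We call its vertices \emph{positions}. A random \emph{labeling} maps the first edge to a uniformly random edge of the piece, and each later edge to a uniformly random edge through the node at which it is attached. The distribution does not depend on which edge is taken first. Given the node at a position, the branches at that position are independent.

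For distinct positions $i,i'$, with nodes $v_i,v_{i'}$, and for $0<\lambda\le1$, we have
\begin{equation}\label{eq:exp2}
\Pr[v_i\in S,\ v_{i'}\in S']\le\lambda\mu(S)+4\bigl(\mu(S)\mu(S')/\lambda\bigr)^\beta .
\end{equation}
Indeed, let $i''$ follow $i$ on the path to $i'$. The nodes $v$ with $\Pr[v_{i'}\in S'\mid v_{i''}=v]\ge\lambda$ have measure at most $\mu(S')/\lambda$, and we apply \eqref{eq:exp} to them. The other nodes contribute at most $\lambda\mu(S)$.

\begin{lemma}\label{lem:rank}
Fix $\delta>0$ and a pattern with $s$ positions. Assign to each node $v$ a subspace $V_v$, of dimension at most $kd$, of a Euclidean space, and put $V_K:=\sum_{v\in K}V_v$. Assign to each labeling $t=(v_1,\ldots,v_s)$ vectors $w_{t,i}\in V_{v_i}$ and a number $\theta_t\ge\|\sum_iw_{t,i}\|$. Suppose that $M\ge(\log n)^C$, for a suitable $C=C(\delta,s,k,d,\kappa)$. Then, with probability at least $1-\delta$ over independent $K$ and $t$,
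\[
\dist(w_{t,i},V_K)\le n^2\theta_t\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
We may assume that all $\theta_t>0$, since zeros can be replaced by a number so small that the conclusion forces distance zero. Let $M_0$ be a power of $\log n$, to be chosen below.

\emph{Scaling.}
For a symmetric matrix $0\prec P\preceq I$, put $N_t:=(n\theta_t)^2+\sum_i\|P^{1/2}w_{t,i}\|^2$. Choose $P$ to minimize $\mathbb{E}\ln N_t-M_0^{-1}\ln\det P$. A minimizer exists, because this function tends to infinity as $\det P\to0$. Define
\[
a_{t,i}:=P^{1/2}w_{t,i}/\sqrt{N_t},\qquad A:=\mathbb{E}\sum_ia_{t,i}a_{t,i}^T .
\]
Then $\sum_i\|a_{t,i}\|^2\le1$ and $\|\sum_ia_{t,i}\|\le1/n$.

The gradient of the objective is $P^{-1/2}(A-I/M_0)P^{-1/2}$. Since $P$ may be decreased in any direction, $A\preceq I/M_0$. Let $W$ be the span of the eigenvectors of $P$ with eigenvalues less than $1$. On $W$ we may also increase $P$, so $A$ and $I/M_0$ agree as quadratic forms on $W$. As $\mathrm{tr}\,A\le1$, we get $\dim W\le M_0$. Also, $\dist(w,W)\le\|P^{1/2}w\|$ for every $w$.

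\emph{Pruning.}
Put $c:=2kd$ and $\eta:=\delta/(2skd\log n)$. We delete some labelings. For a unit vector $y$, let $\sigma_{i,v}(y)$ be the maximum of $|\langle a_{t,i},y\rangle|$ over the surviving $t$ with $v_i=v$, or $0$ if there are none. Suppose that $\sigma_{i,v}(y)\ge c/n$, and that the surviving $t$ with $v_i=v$ and $|\langle a_{t,i},y\rangle|>\sigma_{i,v}(y)/c$ have total probability at most $\eta\Pr[v_i=v]$. We then delete these labelings, and we repeat this as long as possible.

To bound the loss, consider the convex hull, within $P^{1/2}V_v$, of the ball of radius $1/n$ and the surviving vectors $\pm a_{t,i}$ with $v_i=v$. A deletion at $(i,v)$ confines this symmetric body to a central slab of relative width $1/c$. Such a slab holds at most a fraction $kd/c=1/2$ of the volume, because the central section is the largest one and the body contains a double cone over it. So there are at most $kd\log n$ deletions at $(i,v)$, and the deleted labelings have total probability at most $\delta/2$.

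\emph{Propagation.}
We claim that $\|a_{t,i}\|<1/(2s)$ for all surviving $t$ and all $i$. If not, let $y$ be the direction of an offending vector, and define
\[
\tau_\ell:=(2s)^{-1}(2sc)^{-\ell},\qquad S^i_\ell:=\{v\mid\sigma_{i,v}(y)\ge\tau_\ell\},\qquad\pi_\ell:=\max_i\mu(S^i_\ell).
\]
Then $\pi_0\ge n^{-k}$. Suppose that $\tau_\ell\ge2c/n$ and $v\in S^i_\ell$. Given $v_i=v$, with probability more than $\eta$ the labeling survives and has $|\langle a_{t,i},y\rangle|>\tau_\ell/c$. Its vectors sum to a vector of norm at most $1/n$, so another position $i'$ has $|\langle a_{t,i'},y\rangle|\ge\tau_{\ell+1}$, and thus $v_{i'}\in S^{i'}_{\ell+1}$. Applying \eqref{eq:exp2} with $\lambda:=\eta/(2s)$ gives
\[
\lambda\pi_\ell\le4(\pi_\ell\pi_{\ell+1}/\lambda)^\beta,\qquad\text{and hence}\qquad\pi_{\ell+1}\ge(\lambda^3/16)\,\pi_\ell^{1-\kappa}.
\]
It follows that $\log(1/\pi_\ell)\le(1-\kappa)^\ell k\log n+\kappa^{-1}\log(16/\lambda^3)$. For some $\ell=O(\log\log n)$, both $\pi_\ell$ and $\tau_\ell$ are therefore at least $(\log n)^{-O(1)}$. In particular, the condition $\tau_\ell\ge2c/n$ holds throughout. But then
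\[
\langle Ay,y\rangle\ge\eta\pi_\ell(\tau_\ell/c)^2>1/M_0
\]
if $M_0$ is a large enough power of $\log n$. This contradiction proves the claim. The claim gives $\sum_i\|P^{1/2}w_{t,i}\|^2\le N_t/2$, so $\dist(w_{t,i},W)\le n\theta_t$ for all surviving $t$.

\emph{Sampling.}
Fix $i$. Extend the $M$ pins in the part of position $i$ to independent labelings that have these pins at position $i$. To each of them, and to $t$, attach the projection onto $W$ of its $i$th vector, with its own $\theta$ as weight. To a deleted labeling attach the zero vector instead. With probability at least $1-M_0/(M+1)$, some spanner omits $t$. If $t$ also survives, the same linear combination of the unprojected vectors lies in $V_K$, within $(M_0+1)n\theta_t\le n^2\theta_t$ of $w_{t,i}$. Taking $M\ge2sM_0/\delta$ completes the proof.
\end{proof}

\subsection{Motions and canonical values}

Let $C_0$ be a large constant. A polynomial in the coordinates of the group is \emph{small} if it has integer coefficients, and its degree and the sum of the absolute values of its coefficients are at most $C_0$. There are $n^{O(1)}$ small polynomials, and they include the coordinates. Write $p_K$ for the coordinates of the points carried by the pins. A \emph{motion} is a vector $z\in\reals^{dg}$ that vanishes on these coordinates and satisfies
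\begin{equation}\label{eq:motion}
\sum_{G\text{ small}}\frac{(dG_p(z))^2}{G(p)^2}\le1 .
\end{equation}
Here $0/0=0$, and a positive number divided by $0$ is infinite. The \emph{range} $R(\omega)$ of a linear form $\omega$ is the maximum of $|\omega(z)|$ over all motions $z$.

Give each position $i$ of a pattern its own variables $x_i$, which a labeling replaces by the coordinates of $v_i$. For a fixed integer polynomial $G$ in these variables, the resulting polynomial is small if $C_0$ is large enough. Its differential is $\sum_i\partial_iG$, where $\partial_iG$ collects the derivatives with respect to $x_i$.

We say that a statement holds \emph{typically} if, for every $\delta>0$, it holds with probability at least $1-\delta$ over $K$ and the labeling, once $C_0$ and the exponent in $M$ are large enough. These thresholds must not depend on $n$, $p$, or the piece.

\begin{corollary}\label{cor:range}
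For a fixed pattern and a fixed $G$, typically $R(\partial_iG)\le n^2|G|$ for all $i$.
\end{corollary}

\begin{proof}
The left side of \eqref{eq:motion} is a positive definite quadratic form on the subspace where it is finite. Apply Lemma~\ref{lem:rank} in the dual space, with $V_v$ spanned by the coordinate differentials of $v$. There we have $\|dG\|\le|G|$ and $\dist(\omega,V_K)=R(\omega)$.
\end{proof}

We next show that a quantity of small range is close to one of finitely many numbers determined by the pins.

\begin{lemma}\label{lem:sard}
Let $G_0,\ldots,G_j$ be small, with $j=O(1)$, and for $e\in\reals^j$ put $\varphi:=(e_1G_1+\cdots+e_jG_j)/G_0$. There is a list of $2^{\tO(g)}$ tame partial functions of $(p_K,e)$ such that, for all $e$ and all $p$ with $G_0(p)\ne0$, one of them takes a value $c$ with
\[
|\varphi(p)-c|\lesssim R(d\varphi_p).
\]
\end{lemma}

\begin{proof}
Let $R_\zeta(p)$ be the range of $d\varphi_p$ when the denominators in \eqref{eq:motion} are replaced by $G(p)^2+\zeta^2$. It decreases to $R(d\varphi_p)$ as $\zeta\downarrow0$. Its square is a rational function of $(p,e,\zeta)$, of degree and bit-size $n^{O(1)}$, and is continuous where $\zeta G_0\ne0$. For fixed $p_K$ and $e$, let
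\[
E_\rho:=\{\varphi(p)\mid G_0(p)\ne0,\ R_\zeta(p)<\rho\text{ for some }\zeta>0\}.
\]
The condition $s\in E_\rho$ is tame in $(p_K,e,s,\rho)$.

\emph{The length of $E_\rho$ is $\lesssim\rho$.}
It suffices to bound the length of $\varphi(Y_L)$ uniformly in $L$, where $Y_L$ is the compact set of those $p$, with the given $p_K$, that satisfy $\|p\|\le L$, $|G_0(p)|\ge1/L$, and $R_{1/L}(p)\le\rho$. Almost every linear function has a unique minimizer on a given compact set. By Fubini's theorem, some linear function $\ell$ has a unique minimizer $p(s)$ on $Y_L\cap\varphi^{-1}(s)$ for almost all $s\in\varphi(Y_L)$. Being semi-algebraic, $p(s)$ is defined and continuously differentiable apart from finitely many $s\in\varphi(Y_L)$.

The derivative $p'(s)$ vanishes on the pins, and $d\varphi(p'(s))=1$. As $R_{1/L}\le\rho$, for some small $G$ the function $\gamma(s):=G(p(s))$ satisfies $\gamma'\ne0$ and $|\gamma'|\ge|\gamma|/\rho'$ at $s$, where $\rho'=n^{O(1)}\rho$. We bound the length of the set of such $s$ for one $G$, ignoring the finitely many of them with $\gamma(s)=0$.

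Eliminate $p$ to describe the image of $Y_L$ under $(\varphi,\ell,G)$. The graph of $\gamma$ is defined from this image by $O(1)$ quantifiers. Hence, for some $\Delta=2^{\tO(g)}$, our set consists of at most $\Delta$ intervals, on which $\gamma$ satisfies a nontrivial equation $\sum_iq_i(s)\gamma^i=0$ of degree less than $\Delta$.

Discard all $s$ within $4\Delta\rho'$ of the real part of a root of some nonzero $q_i$. This removes length $O(\Delta^3\rho')$ and leaves $O(\Delta^2)$ intervals. On them, each function $\psi_{ii'}:=\ln|q_i/q_{i'}|/(i'-i)$ has slope at most $1/(2\rho')$ in absolute value. So $\ln|\gamma|-\psi_{ii'}$ is monotone on each interval, with slope at least $1/(2\rho')$ in absolute value. By the two-term principle, every remaining $s$ has $\bigl|\ln|\gamma|-\psi_{ii'}\bigr|\le\ln\Delta$ for some $i\ne i'$. Each interval and each pair $i,i'$ thus contribute length at most $4\rho'\ln\Delta$, which proves the bound.

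\emph{The list.}
Put $\varrho(s):=\inf\{\rho\mid s\in E_\rho\}\in[0,\infty]$. Let $Z$ be the finite set of points at which this semi-algebraic function is neither locally constant nor locally strictly monotone. Then $\varrho$ is monotone on each interval of $\reals\setminus Z$. If $s=\varphi(p)\notin Z$, move from $s$ to the end of its interval, in a direction in which $\varrho$ does not increase. The segment traversed lies in $E_\rho$ for every $\rho>R(d\varphi_p)$. It therefore ends at a point of $Z$, at distance $\lesssim R(d\varphi_p)$.

The condition $s\in Z$ is tame in $(p_K,e,s)$. Since $Z$ is finite, each of its points is a root of a describing polynomial that is not identically zero in $s$. By Thom's lemma~\cite{BPR}, the signs of the derivatives of that polynomial single out the root. Only $2^{\tO(g)}$ such sign conditions are realizable in $\tO(1)$ variables, and they define the required functions.
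\end{proof}

We refer to the values of these functions, over all choices of $G_0,\ldots,G_j$, as the \emph{canonical values for $e$}.

\subsection{Canonical frames}

Lift each node $v$ to the vector $u_v$ of all monomials of degree at most $\deg F$ in its coordinates. On the edges of the piece, $F$ becomes a fixed multilinear form $\hat F$ in the lifts.

We define sets $\HH_j$ of \emph{canonical forms} on $\reals^j$, for $j=O(1)$, starting with $\HH_1:=\{\xi_1\}$. The set $\HH_j$ consists of $\HH_{j-1}$, the form $\xi_j$, and all forms $\xi_j+\sum_ic_ih_i$. Here $(h_i)$ is any basis taken from $\HH_{j-1}$, with dual basis $(e_i)$, and $c_i$ is any canonical value for $e_i$. The canonical forms are thus the values of $2^{\tO(g)}$ tame partial functions of $p_K$. We apply a form on $\reals^j$ to a longer vector by truncating the vector. Put
\[
B^j_v:=\{\xi\in\reals^j\mid|h(\xi)|\le|h(u_v)|\text{ for all }h\in\HH_j\}.
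\]
If $(h_i)$ is a spanner of $\HH_j$ for the weights $|h(u_v)|$, with dual basis $(e_i)$, then every vector $h_i(u_v)e_i$ lies in $B_v^j$.

When $j$ is the full length of $u_v$ we write $B_v$, and call the first such spanner, in some fixed order, the \emph{frame} of $v$. Substituting $u_v=\sum_ih_i(u_v)e_i$ into $\hat F$ expresses the value of $F$ on an edge as a sum of $O(1)$ \emph{terms}. Our goal is to show that, for most edges, no term is much larger than the sum.

Below, a \emph{polynomial} form or vector is one whose entries are fixed integer polynomials in the variables of a pattern.

\begin{lemma}\label{lem:local}
Let $b$ be a position. Let $X\subseteq\reals^m$, with $m=O(1)$, depend only on $K$ and on the node at $b$, and have its coordinates bounded by numbers that depend only on that node. Let $\omega$ be a polynomial form, and $\theta\ge0$ a function of the labeling, such that typically $|\omega|\lesssim\theta$ on $X$.

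For each $\delta>0$ there are a larger pattern and $O(1)$ polynomial vectors, involving only $x_b$ and the new positions, with the following property. If $C_0$ and $M$ are large enough then, with probability at least $1-\delta$, some of these vectors $e_1,\ldots,e_m$ and some numbers $\theta_l\ge0$ satisfy
\[
\theta_l|\omega(e_l)|\le\theta\quad\text{for all }l,\qquad X\subseteq\Bigl\{\sum_l\lambda_le_l\Bigm||\lambda_l|\lesssim\theta_l\Bigr\}.
\]
\end{lemma}

\begin{proof}
Attach $\lceil2m/\delta\rceil$ copies of the pattern at $b$. Given the node at $b$, they yield i.i.d.\ copies of $(\omega,\theta)$. Add the coordinate forms, weighted by their bounds on $X$. With probability at least $1-\delta$, all copies satisfy the assumed bound on $X$, and some spanner omits the original pair. The dual basis of that spanner, with its weights, satisfies both conclusions. Multiplying the dual basis by the determinant of the spanner makes it polynomial, and we rescale the weights accordingly. There are only $O(1)$ possible spanners.
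\end{proof}

\begin{lemma}\label{lem:dom}
Let $v$ be the node at a position $a$, and let $w$ be a polynomial form on $\reals^j$ that does not involve $x_a$. Then typically $|w(\xi)|\lesssim|w(u_v)|$ for all $\xi\in B^j_v$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all patterns at once. The case $j=1$ is trivial. For labelings at which the last coefficient $w_j$ vanishes, apply the induction hypothesis to the first $j-1$ coefficients. For the other labelings write $w/w_j=\xi_j+H$, where $H$ is a form on $\reals^{j-1}$, and put $\tau:=|w(u_v)/w_j|$. We first show that typically
\begin{equation}\label{eq:dH}
R\bigl(d(H(\xi))\bigr)\lesssim\tau\qquad\text{for every constant vector }\xi\in B^{j-1}_v .
\end{equation}
It suffices to bound the contribution of each position $b\ne a$. Put $G:=w(u_v)$ and $\omega:=w_j\,\partial_bG-G\,\partial_bw_j$. Let $X$ be the set of restrictions of motions to the coordinates of the node at $b$. By \eqref{eq:motion}, each coordinate of a motion is bounded in absolute value by the corresponding coordinate of $p$. By Corollary~\ref{cor:range}, typically $|\omega|\lesssim\theta:=|w_jG|=w_j^2\tau$ on $X$. Take $e_l$ and $\theta_l$ from Lemma~\ref{lem:local}.

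The derivative of $H$ with respect to $x_b$, in direction $e_l$, is $w^{(l)}/w_j^2$, where
\[
w^{(l)}:=w_j\,(\partial_bw)(e_l)-(\partial_bw_j)(e_l)\,w .
\]
This is one of $O(1)$ polynomial forms of the larger pattern. It does not involve $x_a$, its $j$th coefficient is zero, and $w^{(l)}(u_v)=\omega(e_l)$. By induction, typically
\[
\theta_l|w^{(l)}(\xi)|\lesssim\theta_l|\omega(e_l)|\le w_j^2\tau\qquad\text{for all }\xi\in B_v^{j-1}.
\]
Expanding the points of $X$ in the vectors $e_l$ gives \eqref{eq:dH}.

Now let $(h_i)$ be a spanner of $\HH_{j-1}$ for the weights $|h(u_v)|$, with dual basis $(e_i)$. Apply \eqref{eq:dH} to $\xi=h_i(u_v)e_i$, and Lemma~\ref{lem:sard} to $\varphi=H(e_i)$. We obtain canonical values $c_i$ with $|H(e_i)-c_i|\,|h_i(u_v)|\lesssim\tau$. The form $h:=\xi_j+\sum_ic_ih_i$ is canonical, and
\[
w/w_j=h+\sum_i(H(e_i)-c_i)h_i .
\]
The last sum has absolute value $\lesssim\tau$ on $B^j_v$, and in particular at $u_v$. Hence $|h(u_v)|\lesssim\tau$. By the definition of $B^j_v$, the same bound holds for $|h|$ on all of $B^j_v$, and therefore for $|w/w_j|$.
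\end{proof}

\begin{proposition}\label{prop:reg}
There are $C_0$, $M=(\log n)^{O(1)}$, and an integer $\Lambda=2^{\tO(g)}$ with the following property. Call an edge \emph{regular} if each of its terms has absolute value at most $\Lambda|F|$. For every input and every expanding piece, the expected fraction of irregular edges, over $K$, is at most $1/1000$.
\end{proposition}

\begin{proof}
We treat an edge $(v_1,v_2,v_3)$, with lifts $u_1,u_2,u_3$. In the bipartite case the middle step is omitted. It suffices to show that typically $|\hat F|\lesssim|F|$ on $B_{v_1}\times B_{v_2}\times B_{v_3}$. Note that each coordinate on $B_v$ is bounded by the corresponding coordinate of $u_v$.

Apply Lemma~\ref{lem:dom}, and then Lemma~\ref{lem:local}, to the form $\hat F(\cdot,u_2,u_3)$ on $B_{v_1}$. The points of $B_{v_1}$ become combinations of vectors $e$, with coefficients $\lesssim\theta_e$, where $\theta_e|\hat F(e,u_2,u_3)|\le|F|$.

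For each of the $O(1)$ possible $e$, do the same with $\hat F(e,\cdot,u_3)$ on $B_{v_2}$. This gives vectors $e'$ with $\theta_{e'}|\hat F(e,e',u_3)|\le|\hat F(e,u_2,u_3)|$.

Neither $e$ nor $e'$ involves the variables of the third position. So Lemma~\ref{lem:dom} gives $|\hat F(e,e',\cdot)|\lesssim|\hat F(e,e',u_3)|$ on $B_{v_3}$. The claim follows by multilinearity.
\end{proof}

\section{The algorithm for degeneracy testing}\label{sec:alg}

We are given $n$ points and a list of $N$ groups, each of $g$ points. We want the sign of $F$ on every $k$-tuple that lies within a group. A tuple is \emph{resolved} once its sign is the same for all inputs consistent with the tests made so far.

\paragraph{A high-level roadmap of the algorithm.}
We cover a constant fraction of the unresolved tuples of a group by expanding pieces with about $g^{k/2}$ nodes in total. In each piece we choose pins, learn the frame of every node, and resolve half of the edges at a cost nearly linear in the number of nodes. Learning one frame may reveal $\tO(g)$ bits, which is too much to pay each time. However, all frames together carry only $\tO(ng)$ bits, and we pay for these once.

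\paragraph{Types and queries.}
We fix in advance a family of $2^{\tO(g)}$ tame sets, each in the coordinates of $\tO(1)$ points. For every group, choice of pins, and possible node or edge, the family expresses which canonical forms are defined, which of them cover which, and whether an edge is regular in given frames. It also expresses the signs and comparisons specified in Section~\ref{sec:piece}.

Let $\PP$ be the set of describing polynomials. The \emph{type} of an input is its sign vector on $\PP$. Since $s$ polynomials of degree $D$ in $dn$ variables have $(O(sD))^{dn}$ sign vectors~\cite{BPR}, there are $2^{\tO(ng)}$ types. We maintain a set of \emph{active} types that contains the true one. The \emph{potential} $\Phi$ is the logarithm of its size. A \emph{query} at a set $J$ of $\tO(1)$ points asks for the signs of all polynomials of $\PP$ that involve only $J$.

\begin{lemma}\label{lem:query}
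A query at $J$ can be answered with $\tO(1+x)$ tests on $J$, where $x$ is the resulting decrease of $\Phi$.
\end{lemma}

\begin{proof}
Weigh each possible answer by the fraction of active types that give it. We show that $\tO(1)$ tests either find the answer or discard weight at least $1/10$. The lemma follows by repetition.

Suppose that some answer has weight at least $1/10$. We verify its equations by testing one sum of squares. By the Br\"ocker--Scheiderer theorem~\cite[Section 6.5]{BCR}, a subset of $\reals^m$ defined by finitely many strict polynomial inequalities can be defined by $m$ such inequalities. So $d|J|$ more tests confirm or refute the answer.

Suppose now that every answer has weight less than $1/10$. If a sum or product of squares of the queried polynomials vanishes with weight in $[1/10,9/10]$, we test it. Otherwise, call a polynomial \emph{rare} if it vanishes with weight less than $1/10$. Adding one polynomial at a time shows that the product of the rare ones vanishes with weight less than $1/10$, and that the others all vanish together with weight more than $9/10$. So answers of total weight more than $8/10$ have the same zeros.

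Over these answers, the weighted sum of the signs of a random subproduct of the rare polynomials has mean square at most $1/10$. Hence some subproduct takes each nonzero sign with weight more than $(0.8-0.32)/2>1/10$, and we test it.
\end{proof}

\paragraph{Decomposition into expanding pieces.}
Put $m:=5g^{k\beta}$.

\begin{lemma}\label{lem:dec}
Let $T$ be a set of at least $m$ $k$-tuples from a group. At least a quarter of $T$ can be partitioned into expanding pieces with $O(m^{1+4\kappa})$ nodes in total.
\end{lemma}

\begin{proof}
In a bipartite or tripartite hypergraph, choose subsets $U_i$ of the parts to maximize $e/\prod_i|U_i|^\beta$, where $e$ is the number of induced edges. We claim that such a \emph{maximizer} is expanding. By maximality, at most $e(|S||S'|/(|U_i||U_{i'}|))^\beta$ edges meet both $S\subseteq U_i$ and $S'\subseteq U_{i'}$. Deleting one node shows that all degrees in $U_i$ are at least $e/(2|U_i|)$, so $|S|/|U_i|\le2\mu(S)$. This gives \eqref{eq:exp}.

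Split the arguments of $F$ into three classes, of sizes $\lfloor k/2\rfloor$, $\lfloor k/2\rfloor$, and $k\bmod2$. Then $T$ is a tripartite hypergraph whose parts have sizes at most $g^{k/2}$, with product $g^k$. Remove the edges of maximizers as long as half of $T$ remains. Each maximizer satisfies $\sigma:=(|U_1||U_2||U_3|)^{1/2}\le2g^{k\beta}e/|T|$, so the values $\sigma$ sum to at most $2g^{k\beta}$.

If all $|U_i|\le\sigma$, we keep the maximizer as a piece. If some $|U_i|>\sigma$, the other two sets form fewer than $\sigma$ pairs. We turn these pairs into nodes, and put the edges in a bipartite graph whose other side is the $i$th part of $T$. This produces three graphs, each with at most $m$ nodes.

In each graph, split nodes into copies of degree at most $\Delta:=\lceil|T|/m\rceil$, which leaves at most $3m$ nodes. Remove the edges of maximizers as long as $|T|/12$ edges remain. A maximizer with $|U_1|\ge|U_2|$ has $e\ge D(|U_1||U_2|)^{1/2}$, where $D:=|T|/(12(3m)^{2\beta})$, and also $|U_2|\ge e/\Delta$. Hence $|U_1|\le e\Delta/D^2$. These pieces have $O(|T|\Delta/D^2)=O(m^{1+4\kappa})$ nodes in total. Altogether we have covered at least $|T|/2-3|T|/12$ tuples.
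\end{proof}

\subsection{Resolving a piece}\label{sec:piece}

Consider an expanding piece with $\nu$ nodes, and fix the pins $K$. For each node $v$ we query the points of $K$ and $v$. This reveals the frames. Each term of an edge is a product of frame coordinates $h_i(u_v)$ and of a \emph{coefficient}, namely a value of $\hat F$ on dual basis vectors, which is a tame function of $p_K$. We let $\PP$ express the signs of all these factors, so the queries also reveal the signs of all terms.

\paragraph{Passing to logarithms.}
Let $c$ be one of these factors, and suppose that it is nonzero. It is a root of a polynomial $\sum_ia_ic^i$ describing its graph, whose coefficients $a_i$ do not all vanish at the input. By the two-term principle, for some $i\ne i'$,
\[
\log|c|=\frac{\log|a_i|-\log|a_{i'}|}{i'-i}+\tO(g).
\]
For the frame coordinates this introduces $O(1)$ polynomials per node. For the coefficients it may introduce many polynomials in $p_K$, and we reduce their number as follows.

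Let $r=\tO(1)$ be the number of coordinates in $p_K$. Any $r+1$ of these polynomials map $\reals^r$ onto a tame set with empty interior, so their values satisfy one of its nonzero describing polynomials. By the two-term principle, there is a \emph{relation} $\bigl|\sum_lk_l\log|a_l|\bigr|\le\Delta$, with integers $|k_l|\le\Delta$ that are not all zero, for a fixed $\Delta=2^{\tO(g)}$. Among the polynomials that arise from any possible coefficient and are nonzero at $p_K$, choose a maximal subset $Y$ that satisfies no such relation. Then $|Y|\le r$. By maximality, the logarithm of each of the others is a rational combination of those of $Y$, up to an additive error $2^{\tO(g)}$.

Let $y\in\reals^D$, with $D=\tO(\nu)$, consist of the constant $1$ and the numbers $\log|a|$, for $a\in Y$ and for the polynomials of the nodes. Put $\eta:=2^{-b}$, where $b=\tO(g)$ is an integer with $2^b\ge C\Lambda$ for a large constant $C$. Round the additive error of each factor to a multiple of $\eta/4$. For each nonzero term $\mathsf m$ we obtain a linear form $L_{\mathsf m}$, with rational coefficients of $\tO(g)$ bits, such that
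\[
\bigl|\log|\mathsf m|-L_{\mathsf m}(y)\bigr|\le\eta .
\]
It involves only entries of $y$ that belong to $K$ and to the edge.

We make all these choices by fixed rules. They depend only on comparisons between a power of two and a product of powers of $\tO(1)$ listed quantities, with exponents at most $2^{\tO(g)}$. There are $2^{\tO(g)}$ such comparisons, all tame, and we include them in $\PP$. Thus the queries at the nodes determine all the forms $L_{\mathsf m}$.

\paragraph{The checks of an edge.}
For each ordered pair of nonzero terms $\mathsf m,\mathsf m'$ of an edge, let $\alpha$ be the largest multiple of $\eta$ that does not exceed $\min\{\log|\mathsf m/\mathsf m'|,2b\}$. If $\alpha\ge-2b$, we call the linear form
\[
f:=L_{\mathsf m}-L_{\mathsf m'}-\alpha+3\eta
\]
a \emph{check} of the edge. It is positive at the input. We include the comparisons that define $\alpha$ in $\PP$, so that one query, at $K$ and the edge, reveals the checks of that edge.

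Suppose that the edge is regular at the input $p$. Let $q$ be another input that gives the same answers at the nodes, and at which these checks are positive. Then $F$ has the same sign on the edge at $p$ and at $q$. This is clear if all terms vanish. Otherwise, let $\mathsf m_0$ be the term of largest absolute value at $p$. The checks imply that each ratio $\mathsf m/\mathsf m_0$ either changes by a factor of at most $2^{6\eta}$, or has absolute value at most $2\eta$ at both inputs. So $F/\mathsf m_0$ changes by $O(\eta)$, whereas $|F/\mathsf m_0|\ge1/\Lambda$ at $p$.

\begin{lemma}\label{lem:infer}
There is $s_0=\tO(\nu)$, with $s_0\ge\nu$, such that the following holds for every $s$ with $s_0\le s\le n^{O(1)}$. Fix $K$ and a type for which at most a quarter of the edges are irregular. With probability at least $1-2^{-s/3}$, a sample of $s$ random edges lets us resolve half of the edges, for every input of that type, using $\tO(s)$ queries and $\tO(1)$-local tests.
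\end{lemma}

\begin{proof}
By Cramer's rule, whenever a check is a combination of independent checks, the nonzero coefficients have absolute values in $[1/\Gamma,\Gamma]$, for a fixed $\Gamma=2^{n^{O(1)}}$. Put $\gamma:=1/(10D)$.

Query the nodes and the sampled edges, and sort the $s'=O(s)$ checks of the sample by value. For each consecutive pair, use $O(\log n)$ steps of binary search either to find their ratio up to a factor $1+\gamma/(2s')$, or to learn that it exceeds $\Gamma^2/\gamma$. Each step compares $f(y)$ with a rational multiple of $f'(y)$. After exponentiation, this is a single polynomial sign test on the points of $K$ and of two edges. For any two sampled checks, we now know their ratio up to a factor $1+\gamma$, or know that one exceeds the other by a factor $\Gamma^2/\gamma$.

Take a spanner $(f_l)$ of the sampled checks, weighted by their values at the input $p$. Let $f=\sum_lc_lf_l$ be a check that it covers. We claim that $f$ is positive at every input $q$ that gives the same answers. Let $l^*$ maximize $|c_l|f_l$ at $p$, and divide all summands by $|c_{l^*}|f_{l^*}$. At $p$, the normalized summands have absolute value at most $1$, and their sum is at least $1$ by the covering property. If $f_l/f_{l^*}$ is known up to $1+\gamma$, the $l$th summand changes by at most $\gamma$. If not, and $c_l\ne0$, then the choice of $l^*$ forces $f_l$ to be the smaller check, so the summand is at most $\gamma$ in absolute value at both inputs. The sum thus changes by at most $D\gamma<1$, which proves the claim.

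Say that an edge is covered if all its checks are. We have shown that every covered regular edge is resolved, so it suffices to cover three quarters of the edges. The type determines the checks of all edges. There are $n^{O(D)}$ possible spanners. For each of them, the set of covered edges depends on the signs of $n^{O(1)}$ linear forms in $y$, so it has $n^{O(D)}$ possible values. The actual covered set contains the whole sample. A fixed set of fewer than three quarters of the edges does so with probability at most $(3/4)^s$. Finally, $n^{O(D)}(3/4)^s\le2^{-s/3}$ for $s\ge s_0$.
\end{proof}

\subsection{The rest of the algorithm}

It remains to choose the pins and the sample deterministically. Since random pins are bad with constant probability, we need to detect bad pins cheaply.

\begin{lemma}\label{lem:piece}
Half of the edges of an expanding piece with $\nu$ nodes can be resolved deterministically with $\tO(\nu+x)$ tests, each $\tO(1)$-local, where $x$ is the resulting decrease of $\Phi$.
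\end{lemma}

\begin{proof}
Put $j_0:=\lceil\log s_0\rceil$, and let $C$ be a large constant. A \emph{trial} chooses random pins and proceeds in stages. In stage $j=0,\ldots,j_0$ it queries $C2^jj_0^2$ random edges, each together with $K$. It fails if the fraction of irregular edges among them exceeds $(1+j/j_0)/10$. In stage $j_0+1$ it runs the procedure of Lemma~\ref{lem:infer} with $s=C2^{j_0}$, and fails if fewer than half of the edges are resolved.

Fix a type. We claim that the probability that some input of this type fails in stage $j$ is at most $4^{-2^j-1}$.
\begin{itemize}
\item By Proposition~\ref{prop:reg}, the true irregular fraction exceeds $1/20$ with probability at most $1/50$. With Hoeffding's inequality, this handles $j=0$.
\item For $1\le j\le j_0$, passing stage $j-1$ and failing stage $j$ requires one of the two estimates to err by at least $1/(20j_0)$. Hoeffding's inequality applies again.
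\item Failure in the last stage requires either an error of at least $1/20$ in stage $j_0$, or the exceptional event of Lemma~\ref{lem:infer}.
\end{itemize}

Let $\phi_j$ be the fraction of active types for which the corresponding event occurs. The expectation of $\sum_j2^{2^j}\phi_j$ is less than $1$, so we can fix all random choices to have $\phi_j\le2^{-2^j}$ for every $j$. We run this trial. If it fails in stage $j$, it has used $\tO(2^j)$ queries and tests, and we decrease $\Phi$ by at least $2^j$ by keeping only the types that allow this failure. We then choose a new trial. The successful trial uses $\tO(\nu)$ queries and tests. Lemma~\ref{lem:query} converts the queries into tests.
\end{proof}

\paragraph{Putting it all together.}
We process the groups one by one. While a group has at least $m$ unresolved tuples, we apply Lemma~\ref{lem:dec} to them, and Lemma~\ref{lem:piece} to each piece. This resolves at least an eighth of them, so there are $O(\log n)$ rounds. We test the remaining tuples directly. The potential decreases by $\tO(ng)$ in total, so the depth is $\tO(Nm^{1+4\kappa}+ng)$. Choosing $\kappa$ small enough, we obtain the following.

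\begin{theorem}\label{thm:main}
Fix $k\ge2$, $d$, a real polynomial $F$ on $(\reals^d)^k$, and $\eps>0$. Given $n$ points in $\reals^d$ and $N$ groups of at most $g$ of them, the signs of $F$ on all $k$-tuples within the groups can be determined by a $(\log n)^{O(1)}$-local algebraic decision tree of depth
\[
O\bigl((Ng^{k/2}+ng)\,n^\eps\bigr).
\]
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{General degeneracy testing}

Split the points into blocks of size about $g/k$, and take all unions of $k$ blocks as groups, so that $N=O((n/g)^k)$. We choose $g=n^{1/2}$ for $k=2$, $g=n^{4/5}$ for $k=3$, and $g=n$ for $k\ge4$.

\begin{theorem}\label{thm:gen}
For any fixed $k$, $d$, $F$, and $\eps>0$, the signs of $F$ on all $k$-tuples of $n$ points in $\reals^d$ can be determined by a $(\log n)^{O(1)}$-local algebraic decision tree of depth $O(n^{3/2+\eps})$ if $k=2$, $O(n^{9/5+\eps})$ if $k=3$, and $O(n^{k/2+\eps})$ if $k\ge4$.
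\end{theorem}

In particular, the order type of $n$ points in $\reals^d$, for $d\ge3$, takes $O(n^{(d+1)/2+\eps})$ such tests. Detecting four cocircular points in the plane takes $O(n^{2+\eps})$ tests, and counting triangles of unit area takes $O(n^{9/5+\eps})$.

\subsection{Collinearity testing and planar order types}

Sort the points lexicographically, merge duplicates, and pass to the dual lines. It suffices to find the position of every vertex of their arrangement with respect to every line.

We construct a standard hierarchical cutting. In a trapezoid crossed by $n'$ lines, compute a $(1/r_0)$-net of size $O(r_0\log r_0)$, for a large constant $r_0$. This takes $O(n')$ deterministic tests on $O(1)$ lines each~\cite{Mat}. The vertical decomposition of the net cuts the trapezoid into $O(r_0^2\log^2r_0)$ relatively open trapezoids, edges, and vertices, each defined by $O(1)$ input lines. Test the $n'$ lines against each new cell, and recurse in each trapezoid until it is crossed by at most $g$ lines. Then sort the crossing points along each edge, and around the boundary of each final trapezoid. There are $O((n/g)^{2+\eps})$ final trapezoids, and all of this takes $O(n^{2+\eps}/g)$ tests.

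We now know the cell that contains each vertex of the arrangement, since two lines meet in an open trapezoid exactly when their boundary crossings strictly interleave. We also know the position of the vertex with respect to any line, unless the cell is a final trapezoid that this line crosses. So we apply Theorem~\ref{thm:main} to the orientation determinant, with one group for the lines crossing each final trapezoid. The total depth is $(n^2/g^{1/2}+ng)\,n^{O(\eps)}$, and we choose $g=n^{2/3}$.

\begin{theorem}\label{thm:coll}
For any $\eps>0$, the order type of any $n$ points in the plane, including all their collinear triples, can be determined by a $(\log n)^{O(1)}$-local algebraic decision tree of depth $O(n^{5/3+\eps})$.
\end{theorem}

For within-triangle intersection-counting we assume, as in~\cite{ABCEIS}, that no two segments or triangle edges share a supporting line. After sorting their directions together with $O(n)$ fixed ones, we can rotate so that none is vertical. For each segment or edge, of slope $\sigma$, take its supporting line and the lines of slope $\sigma+1$ through its endpoints. The slope order and the order type of these $O(n)$ lines determine which segments meet, and in which triangles. Tests on the lines become tests on the endpoints after clearing denominators.

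\begin{corollary}
Within-triangle intersection-counting has $(\log n)^{O(1)}$-local algebraic decision trees of depth $O(n^{5/3+\eps})$, for any $\eps>0$, even when segments of the same set may cross.
\end{corollary}

\section{Discussion}

The algorithm of~\cite{ABCEIS} saves tests because the same small sets of segments recur in many subproblems. The groups in Theorem~\ref{thm:coll} need not have this property. Our saving arises inside each group, where many near-degeneracies force the points to be almost rigid. The groups share only the potential.

The price is the degree. Canonical values are algebraic functions of the pins whose degree we can bound only by $2^{\tO(g)}$, and Lemmas~\ref{lem:query} and~\ref{lem:infer} raise the degree further. Whether collinearity testing has truly subquadratic trees of constant degree, or a truly subquadratic real-RAM algorithm, remains open. Our result does show that a quadratic lower bound cannot follow merely from each test seeing polylogarithmically many points.

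Finally, the term $ng$ in Theorem~\ref{thm:main} comes only from the number of types. Reducing that number to $2^{\tO(n)}$ would give the exponent $k/2$ for all $k\ge2$, and thus $3/2$ for collinearity testing.

\begin{thebibliography}{99}\small
\bibitem{ADSW} A. Ai, Z. Dvir, S. Saraf, and A. Wigderson, Sylvester--Gallai type theorems for approximate collinearity, arXiv:1211.0331.
\bibitem{AV} J. Alman and V. Vassilevska Williams, Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs, arXiv:2610.06783.
\bibitem{ABCEIS} B. Aronov, M. de Berg, J. Cardinal, E. Ezra, J. Iacono, and M. Sharir, Subquadratic algorithms for some 3SUM-hard geometric problems in the algebraic decision tree model, arXiv:2109.07587.
\bibitem{AES} B. Aronov, E. Ezra, and M. Sharir, Testing polynomials for vanishing on Cartesian products of planar point sets: Collinearity testing and related problems, arXiv:2003.09533.
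\bibitem{AK} B. Awerbuch and R. Kleinberg, Online linear optimization and adaptive routing, \emph{J. Comput. Syst. Sci.} 74 (2008).
\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson, and A. Yehudayoff, Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes, arXiv:1009.4375.
\bibitem{BCILOS} L. Barba, J. Cardinal, J. Iacono, S. Langerman, A. Ooms, and N. Solomon, Subquadratic algorithms for algebraic generalizations of 3SUM, arXiv:1612.02384.
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CS} J. Cardinal and M. Sharir, Improved algebraic degeneracy testing, arXiv:2212.03030.
\bibitem{CZ} T. M. Chan and D. W. Zheng, Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees, arXiv:2111.03744.
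\bibitem{DPS} S. Dutta, A. Polak, and J. Schmidt, Fine-grained complexity of finding collinear points and arithmetic progressions, arXiv:2612.35694.
\bibitem{DGOS} Z. Dvir, A. Garg, R. Oliveira, and J. Solymosi, Rank bounds for design matrices with block entries and geometric applications, \emph{Discrete Analysis} (2018).
\bibitem{DH} Z. Dvir and G. Hu, Sylvester--Gallai for arrangements of subspaces, arXiv:1412.0795.
\bibitem{EOS} H. Edelsbrunner, J. O'Rourke, and R. Seidel, Constructing arrangements of lines and hyperplanes with applications, \emph{SIAM J. Comput.} 15 (1986).
\bibitem{ES} J. Erickson and R. Seidel, Better lower bounds on detecting affine and spherical degeneracies, \emph{Discrete Comput. Geom.} 13 (1995); erratum, 18 (1997).
\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. Syst. Sci.} 65 (2002).
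\bibitem{Fre} M. L. Fredman, How good is the information theory bound in sorting? \emph{Theoret. Comput. Sci.} 1 (1976).
\bibitem{GO} A. Gajentaan and M. H. Overmars, On a class of $O(n^2)$ problems in computational geometry, \emph{Comput. Geom.} 5 (1995).
\bibitem{Gri} D. Grigoriev, Topological complexity of the range searching, \emph{J. Complexity} 16 (2000).
\bibitem{GP} A. Gr{\o}nlund and S. Pettie, Threesomes, degenerates, and love triangles, arXiv:1404.0799.
\bibitem{KLM} D. M. Kane, S. Lovett, and S. Moran, Near-optimal linear decision trees for $k$-SUM and related problems, \emph{J. ACM} 66 (2019).
\bibitem{KLM2} D. M. Kane, S. Lovett, and S. Moran, Generalized comparison trees for point-location problems, \emph{Proc. ICALP}, 2018.
\bibitem{Mat} J. Matou\v{s}ek, Approximations and optimal geometric divide-and-conquer, \emph{J. Comput. Syst. Sci.} 50 (1995).
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
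\end{thebibliography}

\end{document}
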